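\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\a{\bar{a}}\def\b{\bar{b}}\def\c{\bar{c}}
\def\x{\bar{x}}\def\y{\bar{y}}

\begin{document}

\begin{center}
{\Large\sc Large extremal models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
A model of an affine theory is extremal if it omits all non-extreme types. We determine how large such models can be.
A complete theory either has exactly one extremal model or has extremal models of every density character
$\geqslant|L|+\aleph_0$, and we characterize the two cases. For a simplicial theory, the first case occurs exactly when
there is a compact model. This answers a question of Ben Yaacov, Ibarluc\'{\i}a and Tsankov.
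We also prove Morley's categoricity theorem for extremal models. The main tool is that, after a normalization,
the theory of all $L$-structures is simplicial.
\end{abstract}

\section{Introduction}
The upward L\"owenheim-Skolem theorem is a consequence of compactness, and it usually fails for classes of models defined
by omitting types. In linear (or affine) continuous logic, the basic class of this kind consists of the extremal models.
It need not be closed under ultraproducts. Bagheri \cite{B} proved that it is non-empty for every complete theory $T$.
He also proved that it has arbitrarily large members if $T$ is ample, i.e.\ if some model has infinitely many points at
mutual distance $1$, the largest distance allowed. The aim of this paper is to replace ampleness by a necessary and
sufficient condition.

The closest earlier work is that of Ben Yaacov, Ibarluc\'{\i}a and Tsankov \cite{BIT}, who obtained extremal models
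independently. They call a theory simplicial if its type spaces are Choquet simplices. They show that a complete simplicial
theory is either Bauer (the extreme types are closed) or Poulsen (the extreme types are dense); see \cite{I} for a recent
generalization. In the Bauer case, the extremal models form an elementary class of full continuous logic, so compactness is
available. They also observe that an atomless probability algebra with named elements is the only extremal model of its
theory, although it is not compact. They ask whether there is a simplicial example of this phenomenon, and they leave aside the
possibility of an extremal Morley theorem.

We show that a complete theory either has a unique extremal model, or else each of its extremal models has extremal
elementary extensions of all larger densities (Theorem \ref{main}). Neither countability of the language nor simpliciality is assumed.
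For a simplicial theory, the first alternative is equivalent to having a compact model, so the question above has a negative answer.
In a countable language, we show that every complete theory is in a unique way an average of complete simplicial theories,
which we call its components. The first alternative holds if and only if almost all components have compact models.
An uncountable language reduces to its countable sublanguages.

The same methods apply to categoricity in countable languages. A Poulsen theory has at least continuum many extremal models
in every infinite density (Theorem \ref{many}). An arbitrary complete theory which has exactly one extremal model in some
uncountable density has exactly one in each of them (Theorem \ref{morley}).

Section 2 fixes the conventions and collects the known facts we need. In Section 3 we prove that the theory of all
normalized structures is simplicial and define the components. Section 4 contains the construction of large extremal models and the main theorem.
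The applications to categoricity are in Section 5.

\section{Linear continuous logic}
We work in the setting of \cite{B}. Languages are one-sorted and Lipschitz, and structures are complete metric spaces.
Formulas are built from atomic formulas and real constants by linear combinations, $\sup$ and $\inf$.
The symbols $\equiv$ and $\preccurlyeq$ and the word elementary refer to these formulas, while CL stands for full continuous logic.
Density means density character. We use freely linear compactness, the Tarski-Vaught test and the downward
L\"owenheim-Skolem theorem (see \cite{B2,BIT}). A formula is \emph{rational} if its coefficients are rational.

If $w_i>0$ and $\sum_{i=1}^kw_i=1$, the \emph{convex combination} $\bigoplus_iw_iM_i$ is the set $\prod_iM_i$ with
$R(\a)=\sum_iw_iR^{M_i}(\a_i)$ for all relation symbols, including $d$. The same equality then holds for all formulas.

The theory of a one-point structure has only one model, and we exclude it from now on.
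Every other complete theory can be normalized as follows, without changing its models or types.
First replace each function or constant symbol $F$ by the relation $d(F(\x),y)$. Nothing is lost, since
$\phi(F(\x))=\inf_y(\phi(y)+\lambda_\phi d(F(\x),y))$ and linear conditions express that a relation has this form.
Next rescale $d$ so that the diameter is $1$. Finally replace each $n$-ary $R\neq d$ by $c(R-\inf R)$, with $c>0$ so
small that the result is $\frac1n$-Lipschitz for the sum metric. So we assume that $L$ is relational, that it has these Lipschitz
constants, and that all complete theories extend
$$U=\{\sup_{xy}d(x,y)=1\}\cup\{\inf_{\x}R(\x)=0:\ R\in L\}.$$
The bound $0\leqslant R\leqslant1$ then follows from the Lipschitz condition.

For a possibly incomplete theory $T$ and a possibly infinite tuple $\x$, let $S_{\x}(T)$ be the compact convex set of types
realized in models of $T$. Let $E_{\x}(T)$ be its set of extreme points. In particular, $S_0(U)$ is the set of complete theories.
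Formulas are uniformly dense among the continuous affine functions on $S_{\x}(T)$.
A model of a complete theory $T$ is \emph{extremal} if all its tuples have extreme types.
The omitting types theorem \cite[Th.~4.3]{B} says that every complete theory, in any language, has an extremal model.

The lemmas of this section are essentially known \cite{B,B2,BIT}. We include the short proofs.

\begin{lemma}\label{lift}
Let $p\in S_{\x\y}(T)$ and $p|_{\x}=\sum_{i=1}^kw_iq_i$, a convex combination. Then $p=\sum_iw_ip_i$ for some $p_i$ with $p_i|_{\x}=q_i$.
Consequently, restrictions of extreme types are extreme, and a type is extreme if and only if its restrictions to finite tuples are extreme.
\end{lemma}
\begin{proof}
The extensions of $q_i$ form a compact convex set $C_i$, on which a formula $\phi$ has maximum $q_i(\sup_{\y}\phi)$.
So the maximum of $\phi$ on $\sum_iw_iC_i$ is $p(\sup_{\y}\phi)\geqslant p(\phi)$. By the Hahn-Banach theorem, $p\in\sum_iw_iC_i$.
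The consequences are immediate.
\end{proof}

\begin{lemma}\label{basic}
Let $T$ be complete.

(i) Any set of extreme types, in any number of variables, is realized in a single extremal model.
In particular, two extremal models have a common extremal elementary extension.

(ii) A compact model of $T$ realizes all extreme types. If there is such a model, then every extremal model is compact and has no proper elementary submodel.
\end{lemma}
\begin{proof}
(i) Write the types in disjoint variables. Their common extensions form a closed face, which is non-empty by linear compactness.
Let $\a\in M$ realize an extreme point of this face, and let $N$ be an extremal model of $Th(M,\a)$.
The types over $\a$ form a face of $S_{\x\y}(T)$, because $tp(\a)$ is extreme. So $tp(\a,\b)$, and hence $tp(\b)$, is extreme for every $\b\in N$.

(ii) The types realized in a compact model form a compact set whose closed convex hull is $S_{\x}(T)$.
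By Milman's theorem this set contains $E_{\x}(T)$. So every extremal model $N$ embeds in every compact model, and is compact.
If $M\preccurlyeq N$, then $N$ embeds in $M$ too. A compact metric space is not isometric to a proper subset, so $M=N$.
\end{proof}

For complete $T$, the metric on $S_n(T)$ is
$$d(p,q)=\min\{s(d(\x,\y)):\ s\in S_{2n}(T),\ s|_{\x}=p,\ s|_{\y}=q\}.$$
By compactness, it is lower semicontinuous in the logic topology. Topological terms refer to the logic topology unless the metric is mentioned.

\begin{lemma}\label{metric}
If $p\in E_n(T)$, then $d(p,\sum_iw_iq_i)\geqslant\sum_iw_id(p,q_i)$ for every finite convex combination.
Moreover, $E_n(T)$ is metrically closed.
\end{lemma}
\begin{proof}
Let $s$ attain the distance on the left. By Lemma \ref{lift}, $s=\sum_iw_is_i$ with $s_i|_{\y}=q_i$.
Since $p$ is extreme, $s_i|_{\x}=p$. This gives the inequality. It follows that if $\frac12(q_1+q_2)$ is within $\delta$ of an
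extreme type, then $d(q_1,q_2)\leqslant2\delta$. This gives the second claim.
\end{proof}

\begin{lemma}[Joint consistency]\label{robinson}
Let $A$ be an $L'$-structure and $B$ an $L''$-structure whose reducts to $L'\cap L''$ are elementarily equivalent.
Then $Th(A)\cup Th(B)$ has a model.
\end{lemma}
\begin{proof}
By linear compactness, a partial $(L'\cap L'')$-elementary map from one structure to another extends to a total one, after the
target is replaced by an elementary extension in its own language. Apply this alternately, starting with the empty map and extending
at each step the inverse of the previous map. We obtain elementary chains over $A$ and $B$ whose completed unions have isomorphic
reducts to $L'\cap L''$.
\end{proof}

Our reference for Choquet theory is \cite{A}. A theory $T$ is \emph{simplicial} if every $S_n(T)$ is a simplex.
Suppose that this is the case, that $L$ is countable and that $|\x|\leqslant\omega$. Then $E_{\x}(T)$ is a $G_\delta$ set, and each $p\in S_{\x}(T)$ is the barycenter
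of a unique probability measure $\mu_p$ on $E_{\x}(T)$. By Lemma \ref{lift}, the map $p\mapsto\mu_p$ commutes with restriction of variables.
This also gives uniqueness for $|\x|=\omega$ from the finite case.

\begin{theorem}[{\cite[Th.~20.8]{BIT}}]\label{BP}
Let $L$ be countable and $T$ be complete and simplicial. Then either every $E_n(T)$ is closed ($T$ is Bauer), or every $E_n(T)$ is dense in $S_n(T)$ ($T$ is Poulsen).
\end{theorem}

\section{Components of a theory}
We first check that being a convex combination is an elementary property of a suitable expansion.
For $A=\bigoplus_iw_iA_i$, let $A^+$ be the expansion of $A$ by the relations $R_i(\a)=R^{A_i}(\a_i)$, for all $R\in L$ including $d$.

\begin{lemma}\label{recognize}
Let $A=\bigoplus_iw_iA_i$ and $(M',\c)\equiv(A^+,\a)$. Then the $L$-reduct $M$ of $M'$ has a decomposition $M=\bigoplus_iw_iM_i$
such that $M'=M^+$ and $(M_i,\c_i)\equiv(A_i,\a_i)$.
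\end{lemma}
\begin{proof}
The following statements are linear conditions true in $A^+$, hence in $M'$: $d_i$ is a pseudometric, $R_i$ is Lipschitz for $d_i$ with the constant of $R$,
$R=\sum_iw_iR_i$, and
$$\sup_{x_1\ldots x_k}\inf_y\sum_id_i(y,x_i)=0.$$
Let $M_i$ be the quotient of $M$ by $d_i$, with the relations $R_i$. The map $M\rightarrow\bigoplus_iw_iM_i$ preserves the metric and the
relations and has dense image. Since $M$ is complete, the map is onto and each $M_i$ is complete.
By induction, $\phi^{M_i}(\c_i)$ is the value at $\c$ of the formula obtained from $\phi$ by replacing each $R$ by $R_i$. So it equals $\phi^{A_i}(\a_i)$.
\end{proof}

The metric part of the next lemma is a refinement property of a familiar kind; compare \cite{C} for Banach spaces and \cite{Ta} for metric spaces.
Summands of weight $0$ are to be ignored.

\begin{lemma}\label{refine}
Suppose $M=s_1A_1\oplus s_2A_2=t_1B_1\oplus t_2B_2$, where $A_i,B_j\vDash U$. Then there is a decomposition
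$M=\bigoplus_{ij}w_{ij}M_{ij}$ into models of $U$ such that, compatibly with the projections from $M$,
$$A_i=\bigoplus_j\frac{w_{ij}}{s_i}M_{ij},\qquad B_j=\bigoplus_i\frac{w_{ij}}{t_j}M_{ij}.$$
\end{lemma}
\begin{proof}
Regard $\alpha_i=s_id^{A_i}$ and $\beta_j=t_jd^{B_j}$ as pseudometrics on $M$, so that $d=\alpha_1+\alpha_2=\beta_1+\beta_2$.
If a triangle inequality for $d$ is an equality, then so is the corresponding inequality for each $\alpha_i$.
In the coordinates $B_1\times B_2$, consider the points $x=(b,c)$, $x'=(b',c)$, $y=(b,c')$ and $y'=(b',c')$.
Each vertex of this rectangle lies between its two neighbours. Hence
\begin{align*}
\alpha_i(x,x')+\alpha_i(x',y')&=\alpha_i(x,y')=\alpha_i(x,y)+\alpha_i(y,y'),\\
\alpha_i(x,x')+\alpha_i(x,y)&=\alpha_i(x',y)=\alpha_i(x',y')+\alpha_i(y,y').
\end{align*}
Adding these gives $\alpha_i(x,x')=\alpha_i(y,y')$. So $\alpha_i((b,c),(b',c))$ does not depend on $c$, and defines a pseudometric $d_{i1}$ on $B_1$.
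In the same way we get $d_{i2}$ on $B_2$. As pseudometrics on $M$, they satisfy
$$\alpha_i=d_{i1}+d_{i2},\qquad\beta_j=d_{1j}+d_{2j}.$$
Given four points $x_{ij}\in M$, choose $y_i$ with $\beta_j(y_i,x_{ij})=0$ for $j=1,2$. Then choose $y$ with $\alpha_i(y,y_i)=0$ for $i=1,2$.
We have $d_{ij}(y,x_{ij})=0$ for all $i,j$. So, if $X_{ij}$ is the quotient of $M$ by $d_{ij}$, then $M=\prod_{ij}X_{ij}$ with the sum metric.
As sets, $A_i=X_{i1}\times X_{i2}$ and $B_j=X_{1j}\times X_{2j}$.

Let $R\in L$ be $n$-ary. Fix the $A_2$-coordinates in the equality
$$s_1R^{A_1}+s_2R^{A_2}=t_1R^{B_1}+t_2R^{B_2}.$$
This shows that $s_1R^{A_1}$ is the sum of a function on $X_{11}^n$ and a function on $X_{12}^n$. The same argument applies to $A_2$.
Thus $R^M=\sum_{ij}R_{ij}$ with $R_{ij}$ defined on $X_{ij}^n$. Since $\inf R^M=0$, we can adjust additive constants so that $\inf R_{ij}=0$.
The functions $R_{i1}+R_{i2}$ and $s_iR^{A_i}$ differ by a constant and both have infimum $0$, so they are equal.
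Likewise $R_{1j}+R_{2j}=t_jR^{B_j}$. Fixing the other coordinates shows that $R_{ij}$ is Lipschitz for $d_{ij}$ with the constant of $R$.

Let $w_{ij}$ be the diameter of $X_{ij}$. Then $s_i=\sum_jw_{ij}$ and $t_j=\sum_iw_{ij}$. If $w_{ij}=0$, then $X_{ij}$ is a point and every $R_{ij}$ is $0$.
Otherwise let $M_{ij}$ be $X_{ij}$ with the metric $d_{ij}/w_{ij}$ and the relations $R_{ij}/w_{ij}$. This is a model of $U$.
\end{proof}

\begin{theorem}\label{universal}
For every $L$, the theory $U$ is simplicial.
\end{theorem}
\begin{proof}
Suppose that $s_1p_1+s_2p_2=t_1q_1+t_2q_2$ are convex combinations in $S_n(U)$, with positive weights.
Realize $p_i$ by $\a_i\in A_i$ and $q_j$ by $\b_j\in B_j$, and put $A=s_1A_1\oplus s_2A_2$ and $B=t_1B_1\oplus t_2B_2$.
Then $(A,\a)\equiv(B,\b)$ for the corresponding tuples $\a,\b$. Apply Lemma \ref{robinson} to $(A^+,\a)$ and $(B^+,\b)$, using disjoint new symbols,
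and then apply Lemma \ref{recognize} twice. We obtain one structure $M$, with a tuple $\c$, which has two decompositions.
The coordinates of $\c$ have types $p_i$ in the first and $q_j$ in the second. Lemma \ref{refine} now gives types $r_{ij}\in S_n(U)$ with
$$s_ip_i=\sum_jw_{ij}r_{ij},\qquad t_jq_j=\sum_iw_{ij}r_{ij}.$$
So the cone generated by $S_n(U)$ has the Riesz decomposition property. Therefore the common lower bounds of two elements in this cone form
an upward directed set. This set is weak$^*$ compact, so it has a largest element. Thus the cone is a lattice, i.e.\ $S_n(U)$ is a simplex.
\end{proof}

For the rest of this section $L$ is countable. Put $Z=E_0(U)$, and let $\pi:S_{\x}(U)\rightarrow S_0(U)$ be the restriction map.
Each $z\in Z$ is a complete theory, and $S_{\x}(z)=\pi^{-1}(z)$ is a closed face of $S_{\x}(U)$. Hence $z$ is simplicial.
By Lemma \ref{lift}, $E_{\x}(U)$ is the disjoint union of the sets $E_{\x}(z)$.

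A complete theory $T$ is the barycenter of a unique probability measure $m=m_T$ on $Z$. We call the points of $(Z,m)$ the \emph{components} of $T$.
In the next two propositions, $\mu_p$ is the measure on $E_{\x}(U)$ which represents $p$. For $|\x|\leqslant\omega$, the map $p\mapsto\mu_p$ is an affine bijection from
$S_{\x}(T)$ onto the set of probability measures $\mu$ on $E_{\x}(U)$ with $\pi_*\mu=m$.

\begin{proposition}\label{sections}
Let $|\x|\leqslant\omega$. A type $p\in S_{\x}(T)$ is extreme if and only if $p=\int p_z\,dm(z)$ for a measurable map $z\mapsto p_z\in E_{\x}(z)$.
\end{proposition}
\begin{proof}
Disintegrate $\mu_p=\int\mu_z\,dm(z)$ along $\pi$. If almost every $\mu_z$ is a point mass, then $\mu_p$ is the only measure $\mu\leqslant2\mu_p$ with
$\pi_*\mu=m$. So $p$ is extreme. Otherwise there is a Borel set $B$ such that $g(z)=\mu_z(B)$ lies in $(0,1)$ on a set of positive measure.
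Then $\mu_p$ is the midpoint of the two distinct measures $(1\pm(1_B-g\circ\pi))\mu_p$, and both project to $m$.
\end{proof}

\begin{proposition}\label{product}
Let $Z_1,\ldots,Z_k$ be a Borel partition of $Z$ with $w_i=m(Z_i)>0$. Let $T_i$ be the barycenter of $w_i^{-1}m|_{Z_i}$.
Then every $M\vDash T$ has a unique decomposition $M=\bigoplus_iw_iM_i$ with $M_i\vDash T_i$. It satisfies
\begin{equation}\label{coordinates}
w_i\,\phi^{M_i}(\a_i)=\int_{\pi^{-1}(Z_i)}q(\phi)\,d\mu_{tp(\a)}(q).
\end{equation}
In particular, it is respected by elementary embeddings. Moreover, $M$ is extremal if and only if every $M_i$ is extremal.
\end{proposition}
\begin{proof}
Consider the map
$$\prod_iS_n(T_i)\rightarrow S_n(T),\qquad(p_i)\mapsto\sum_iw_ip_i.$$
If $p=\sum_iw_ip_i$, then $w_i\mu_{p_i}$ must be the restriction of $\mu_p$ to $\pi^{-1}(Z_i)$. Conversely, these restrictions define such $p_i$.
So the map is a continuous affine bijection, hence a homeomorphism. This proves (\ref{coordinates}), uniqueness and the last assertion for any decomposition of the required kind.

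For existence, note that $p\mapsto p_i(R)$ is continuous and affine on $S_n(T)$. So it defines in each model of $T$ a relation $R_i$, which is a uniform
limit of formulas not depending on the model. Since $T$ is complete, the expansions of any two models by these relations are elementarily equivalent.
For $A=\bigoplus_iw_iA_i$ with $A_i\vDash T_i$, this expansion is $A^+$. Now apply Lemma \ref{recognize}.
\end{proof}

It is proved in \cite[Th.~12.3]{BIT} that every model of a simplicial theory is a direct integral of models realizing only extreme types of that theory.
By Theorem \ref{universal} this applies to $U$, which gives the following corollary. It is not used below.

\begin{corollary}
Every model of $U$ is a direct integral of extremal models of complete simplicial theories.
\end{corollary}

\section{Omitting non-extreme types in large models}
A type $p(x_0,x_1,\ldots)$ is \emph{indiscernible} if, for each $\phi$, the value $p(\phi(x_{i_1},\ldots,x_{i_n}))$ is the same for all $i_1<\cdots<i_n$.
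It is \emph{non-constant} if $p(d(x_0,x_1))>0$. For $L_0\subseteq L$, the \emph{reduct} $T|_{L_0}$ is the $L_0$-theory of the models of $T$.

\begin{lemma}\label{stretch}
Suppose that some reduct $T_0$ of the complete theory $T$ has a non-constant indiscernible extreme type. Then every extremal $M\vDash T$ has an
extremal elementary extension of density $\kappa$, for every $\kappa\geqslant|L|+\aleph_0$ which is at least the density of $M$.
\end{lemma}
\begin{proof}
Stretch the type to an indiscernible type $p$ in variables $\x=(x_i)_{i<\kappa}$. It is extreme by Lemma \ref{lift}.
The restriction map $S_{\x}(T)\rightarrow S_{\x}(T_0)$ is onto, since each $L_0$-formula has the same maximum on its image as on $S_{\x}(T_0)$.
So the fibre over $p$ is a non-empty closed face, and it contains an extreme type $p'$ of $T$.
By Lemma \ref{basic}, $p'$ is realized in an extremal elementary extension of $M$. Take an elementary submodel of density at most $\kappa$ containing $M$ and this realization.
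It is extremal, and it contains $\kappa$ points at a fixed positive distance from each other.
\end{proof}

Limits of extreme types need not be extreme. The following version of the usual category argument for ergodic measures takes the place of compactness.

\begin{lemma}\label{baire}
Let $K$ be a metrizable simplex and $\emptyset\neq D\subseteq K$. Suppose that for each $r\in D$ there are $r_k\in D$ with $\mu_{r_k}\rightarrow\delta_r$ weakly.
Then the extreme points of $K$ which lie in $\overline D$ form a dense $G_\delta$ subset of $\overline D$.
\end{lemma}
\begin{proof}
For a continuous affine $f$, let $V_f(p)$ be the variance of $f$ under $\mu_p$. Every probability measure with barycenter $p$ lies below $\mu_p$ in the Choquet order.
So $V_f(p)$ is the largest variance of $f$ under such a measure. By compactness, $V_f$ is upper semicontinuous.
If $\mu_{r_k}\rightarrow\delta_r$, then $r_k\rightarrow r$ and $V_f(r_k)\rightarrow0$. Hence $\{p\in\overline D:V_f(p)<\delta\}$ is open and dense in $\overline D$ for each $\delta>0$.
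A point $p$ is extreme if and only if $V_f(p)=0$ for all $f$ in a countable dense set. Apply Baire's theorem.
\end{proof}

\begin{proposition}\label{indisc}
Let $L$ be countable and $T$ be complete and simplicial. If $T$ has no compact model, then it has a non-constant indiscernible extreme type.
\end{proposition}
\begin{proof}
We use Theorem \ref{BP}. Suppose first that $T$ is Bauer. An extremal model is not compact, so it contains an $\epsilon$-separated sequence for some $\epsilon>0$.
By Ramsey's theorem, some limit of the types of its subsequences is indiscernible. This limit is non-constant, and it is extreme because every $E_n(T)$ is closed.

Now suppose that $T$ is Poulsen. Let $\a=(a_u)_{u\in F}$ be a finite tuple in an extremal model $M$, and let $\nu$ be a probability measure on $F$.
Choose $u_0,u_1,\ldots$ independently with law $\nu$. Define $r(\a,\nu)\in S_\omega(T)$ to be the expectation of the random type $tp(a_{u_0},a_{u_1},\ldots)$.
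Then $r(\a,\nu)$ is indiscernible. The random type is always extreme, so its law is $\mu_{r(\a,\nu)}$.
Let $D$ be the set of all types $r$ of this form with $r(d(x_0,x_1))>\epsilon$, where $\epsilon>0$ is small enough that $D\neq\emptyset$.
All types in $\overline D$ are indiscernible and non-constant. So it suffices to verify the hypothesis of Lemma \ref{baire}.

Let $r=r(\a,\nu)\in D$ and $k\geqslant1$. In $\bigoplus_{l=1}^k\frac1kM$, consider the finite tuple $\b=(b_v)_{v\in F^k}$ where $b_v=(a_{v(1)},\ldots,a_{v(k)})$.
For a formula $\phi(x_0,\ldots,x_n)$ we have
\begin{equation}\label{average}
\phi(b_{v_0},\ldots,b_{v_n})=\frac1k\sum_{l=1}^k\phi^M(a_{v_0(l)},\ldots,a_{v_n(l)}).
\end{equation}
Fix an enumeration of the rational formulas in $x_0,x_1,\ldots$. Extreme types are dense and are realized in extremal models.
So there is a tuple $\c=(c_v)_{v\in F^k}$ in an extremal model such that
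$$|\phi(c_{v_0},\ldots,c_{v_n})-\phi(b_{v_0},\ldots,b_{v_n})|<\frac1k$$
for the first $k$ formulas $\phi$ and all $v_0,\ldots,v_n\in F^k$. Put $r_k=r(\c,\nu^{\otimes k})$.

If the $v_i$ are independent with law $\nu^{\otimes k}$, then (\ref{average}) is an average of $k$ independent copies of a bounded random variable with mean $r(\phi)$.
By the law of large numbers, $\phi(c_{v_0},\ldots,c_{v_n})$ converges in probability to $r(\phi)$ as $k\rightarrow\infty$, for every rational $\phi$.
This means that $\mu_{r_k}\rightarrow\delta_r$. In particular $r_k\rightarrow r$, so $r_k\in D$ for large $k$.
\end{proof}

For countable $L$, let $Y$ be the set of $z\in Z$ which have no compact model.

\begin{proposition}\label{countable}
Let $L$ be countable and $T$ be complete. The set $Y$ is analytic, and the following hold.

(i) If $m(Y)>0$, then $T$ has a non-constant indiscernible extreme type.

(ii) Suppose that $m(Y)=0$. Let $M\preccurlyeq N\vDash T$, let $\b=(b_n)_{n<\omega}$ be dense in $M$, and let $a\in N$. If $tp(a,\b)$ is extreme, then $a\in M$.
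\end{proposition}
\begin{proof}
Let $I$ be the set of indiscernible types in $E_\omega(U)$, and $I^+$ the subset of non-constant ones. Both are Borel.
Constant sequences in extremal models show that $\pi(I)=Z$. By Proposition \ref{indisc} and Lemma \ref{basic}, $\pi(I^+)=Y$. So $Y$ is analytic.

(i) The Jankov-von Neumann theorem \cite[18.1]{K} gives an $m$-measurable map $z\mapsto p_z\in I\cap\pi^{-1}(z)$ with $p_z\in I^+$ for $z\in Y$.
The type $\int p_z\,dm$ is indiscernible and non-constant. It is extreme by Proposition \ref{sections}.

(ii) Write $p(y,\x)=tp(a,\b)=\int p_z\,dm$ as in Proposition \ref{sections}. For a rational formula $\phi(u,\x)$, the functions
$$g_n(z)=p_z\big(\phi(x_n,\x)-\inf_u\phi(u,\x)\big)$$
are non-negative. Also $\inf_n\int g_n\,dm=0$, because $\b$ is dense in $M\preccurlyeq N$. So $\inf_ng_n=0$ almost everywhere.
For almost every $z$, this holds for all rational $\phi$, and $z$ has a compact model.
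For such a $z$, realize $p_z$ by $(a',\b')$ in an extremal $K\vDash z$. By the Tarski-Vaught test, the closure of $\b'$ is an elementary submodel of $K$.
By Lemma \ref{basic}, it is all of $K$. Therefore $\inf_np_z(d(y,x_n))=0$ almost everywhere.

Given $\delta>0$, we can thus find a finite Borel partition $Z_1,\ldots,Z_k$ into sets of positive measure, and indices $n_1,\ldots,n_k$, such that
$$\sum_i\int_{Z_i}p_z(d(y,x_{n_i}))\,dm<\delta.$$
Decompose $M$ and $N$ as in Proposition \ref{product}. Let $c\in M$ be the element whose $i$th coordinate is that of $b_{n_i}$, for each $i$.
By (\ref{coordinates}), $d(a,c)$ equals the sum above. Since $M$ is closed in $N$, we get $a\in M$.
\end{proof}

A reduct of an extremal model need not be extremal. However, we have enough reflection to handle uncountable languages.

\begin{lemma}\label{reflect}
Let $M\preccurlyeq N$ be extremal models of $T$ and $A\subseteq N$ be countable. There are countable sets $L_0\subseteq L$ and $B\subseteq M$ such that
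the closure of $B$ is an $L_0$-elementary submodel of $M$, and the $L_0$-type of $A\cup B$ is extreme for $T|_{L_0}$.
If $T$ is simplicial, we can also arrange that $T|_{L_0}$ is simplicial.
\end{lemma}
\begin{proof}
A continuous function agrees with its upper envelope at extreme points \cite[\S I.4]{A}. So, if $p\in E_n(T)$, then for each $\phi$ and $\delta>0$ there is a formula $\psi$ with
\begin{equation}\label{witness}
T\vDash\pm(\phi-p(\phi))\leqslant\psi,\qquad p(\psi)<\delta.
\end{equation}
Conversely, (\ref{witness}) implies $|p_1(\phi)-p_2(\phi)|<2\delta$ whenever $p=\frac12(p_1+p_2)$.
So $p$ is extreme if such $\psi$ exist for all rational $\phi$ and $\delta$.

Build $L_0$ and $B$ in $\omega$ steps. At each step add to $B$ approximate minimizers in $M$ for all rational $L_0$-formulas over $B$.
Add to $L_0$ the symbols of formulas $\psi$ as in (\ref{witness}), for the types of all finite tuples from $A\cup B$, all rational $L_0$-formulas $\phi$ and all rational $\delta$.
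The unions have the first two properties.

A compact convex set is a simplex if and only if, whenever continuous affine functions satisfy $f_i<g_j$ for $i,j=1,2$, there is a continuous affine $h$
with $f_i<h<g_j$ \cite[\S II.3]{A}. It suffices to check this on a dense set of functions.
So, if $T$ is simplicial, we also add at each step the symbols of such interpolants for all quadruples of rational $L_0$-formulas.
\end{proof}

\begin{theorem}\label{main}
Let $T$ be a complete theory in a language $L$. Exactly one of the following holds.

(a) $T$ has a unique extremal model up to isomorphism, and its density is at most $|L|+\aleph_0$.

(b) $T$ has extremal models of every density $\kappa\geqslant|L|+\aleph_0$. Moreover, every extremal model of density at most $\kappa$
has an extremal elementary extension of density $\kappa$.

\noindent The two cases are distinguished as follows.

(i) For countable $L$, (a) holds if and only if almost every component of $T$ has a compact model.

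(ii) For arbitrary $L$, (a) holds if and only if it holds for all reducts of $T$ to countable sublanguages.

(iii) For arbitrary $L$ and simplicial $T$, (a) holds if and only if $T$ has a compact model.
\end{theorem}
\begin{proof}
An elementary submodel of an extremal model is extremal. So there is an extremal model of density at most $|L|+\aleph_0$.
Clearly (a) and (b) are incompatible. If some countable reduct of $T$ has a non-constant indiscernible extreme type, then (b) holds by Lemma \ref{stretch}.

Suppose that no countable reduct has such a type. By Proposition \ref{countable}(i), each countable reduct has $m(Y)=0$.
Let $M\preccurlyeq N$ be extremal and $a\in N$. Apply Lemma \ref{reflect} with $A=\{a\}$, and then Proposition \ref{countable}(ii) to $T|_{L_0}$.
We find that $a$ lies in the closure of $B$, hence in $M$. So $M=N$.
Since any two extremal models have a common extremal elementary extension, (a) holds. This proves the dichotomy.

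(i) If $m(Y)>0$, then (b) holds by Proposition \ref{countable}(i) and Lemma \ref{stretch}.
If $m(Y)=0$, then Proposition \ref{countable}(ii) shows that an extremal model equals each of its separable elementary submodels. So (b) fails.

(ii) By (i) and its proof, a theory in a countable language satisfies (b) if and only if it has a non-constant indiscernible extreme type.
We showed above that $T$ satisfies (b) if and only if some countable reduct has such a type.

(iii) If $T$ has a compact model, then (b) fails by Lemma \ref{basic}. Otherwise, an extremal model $M$ contains an infinite $\epsilon$-separated sequence $A$.
Lemma \ref{reflect}, with $N=M$, gives a countable simplicial reduct in which $A$ has an extreme type.
This reduct has no compact model, by Lemma \ref{basic}. So Proposition \ref{indisc} and Lemma \ref{stretch} give (b).
\end{proof}

\begin{remark}
\emph{The languages of \cite{BIT} may have several sorts and uniformly continuous symbols. The proofs of Lemmas \ref{stretch} and \ref{baire} and Proposition \ref{indisc}
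use neither the normalization nor Section 3. They apply to the separable languages of \cite{BIT}, with the variables $x_i$ taken in a suitable sort.
So in that setting too, a simplicial theory with a unique extremal model has a compact model.}
\end{remark}

\section{Extremal categoricity}
In this section $L$ is countable and $T$ is complete. We say that $T$ is \emph{extremally $\kappa$-categorical} if it has exactly one extremal model of density $\kappa$ up to isomorphism.
Once large extremal models are available, Morley's method produces extremal models with few types.

\begin{lemma}\label{EM}
Suppose that $T$ is in case (b) of Theorem \ref{main}. Let $p\in E_n(T)$ and $\kappa\geqslant\aleph_0$.
Then $p$ is realized in an extremal model of density $\kappa$ whose realized $n$-types form a metrically separable set.
\end{lemma}
\begin{proof}
Let $\lambda=\beth_{(2^{\aleph_0})^+}$. Take an extremal model $N$ which realizes $p$ and contains an $\epsilon$-separated family $(a_i)_{i<\lambda}$, for some $\epsilon>0$.
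Regard $N$ as a classical first order structure $N^*$ in a countable language. The language has relations $\phi(\x)<r$ for rational $\phi$ and $r$,
constants for a realization of $p$, and Skolem functions.
By the Erd\H{o}s-Rado theorem \cite[Lemma 7.2.12]{TZ}, some model of $Th(N^*)$ contains an indiscernible sequence $(e_i)_{i<\kappa}$ in which each finite increasing tuple
has the first order type of an increasing tuple from $(a_i)$. Let $H$ be its Skolem hull.
Every finite tuple of $H$ has the first order type of a tuple of $N^*$. By indiscernibility, only countably many such types occur in $H$.

Put $\phi^H(\bar h)=\inf\{r:H\vDash\phi(\bar h)<r\}$. These values respect linear combinations. They also respect $\inf$ and $\sup$, because $H\vDash Th(N^*)$.
So the completion $M$ of $(H,d^H)$, after identifying points at distance $0$, is a model of $T$. In it, the tuples from $H$ have types realized in $N$.
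This model realizes $p$ and has density $\kappa$. Every type realized in $M$ is a metric limit of the countably many extreme types realized in $H$.
By Lemma \ref{metric}, $M$ is extremal.
\end{proof}

The repeated averaging in the next proof was suggested by Vershik's non-standard filtrations \cite{V}.

\begin{theorem}\label{many}
If $T$ is Poulsen, then $E_2(T)$ contains $2^{\aleph_0}$ types whose mutual distances are bounded away from $0$.
Consequently, $T$ has at least $2^{\aleph_0}$ non-isomorphic extremal models in every infinite density.
\end{theorem}
\begin{proof}
For a finite convex combination $r=\sum_iw_ip_i$ of types in $E_2(T)$, put
$$e(r)=\sum_{i,j}w_iw_jd(p_i,p_j).$$
This depends only on $r$, since $\mu_r=\sum_iw_i\delta_{p_i}$. The formula $d(x,y)$ is not constant, so $E_2(T)$ has at least two points.
Choose $\epsilon>0$ such that $D=\{r:e(r)>\epsilon\}$ is non-empty. We verify the hypothesis of Lemma \ref{baire}.

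Let $r=\sum_iw_ip_i\in D$, let $\epsilon<\epsilon'<e(r)$, and let $W$ be an open neighbourhood of $r$.
The function $f(q)=\sum_iw_id(q,p_i)$ is lower semicontinuous, and $f(r)\geqslant e(r)$ by Lemma \ref{metric}.
So $W'=\{q\in W:f(q)>\epsilon'\}$ is an open neighbourhood of $r$. By the same lemma, every extreme $q\in W'$ satisfies $d(q,r)\geqslant f(q)>\epsilon'$.

We choose extreme types $q_1,q_2,\ldots\in W'$ at mutual distances greater than $\epsilon'$. Given $q_1,\ldots,q_k$, the set
$$\{q\in W':\ d(q,q_j)>\epsilon'\ \text{ for all } j\leqslant k\}$$
is open and contains $r$. Since $T$ is Poulsen, it contains an extreme type $q_{k+1}$.
The average $r'$ of $q_1,\ldots,q_k$ has $e(r')\geqslant(1-\frac1k)\epsilon'$. So $r'\in D$ for large $k$, and $\mu_{r'}(W)=1$.
As $W$ was arbitrary, Lemma \ref{baire} applies. Thus $X=E_2(T)\cap\overline D$ is a dense $G_\delta$ in $\overline D$.

For $p\in X$ and $r=\sum_iw_ip_i\in D$, Lemma \ref{metric} and the triangle inequality give
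$$d(p,r)\geqslant\sum_iw_id(p,p_i)\geqslant\frac{e(r)}2>\frac\epsilon2.$$
So the open set $\{(p,q):d(p,q)>\frac\epsilon2\}$ is dense in $\overline D\times\overline D$. In particular, $\overline D$ has no isolated points.
By the Mycielski-Kuratowski theorem \cite[19.1]{K}, there is a Cantor set $C\subseteq X$ whose points are at mutual distances greater than $\frac\epsilon2$.

A compact model cannot realize all types in $C$. So $T$ has no compact model by Lemma \ref{basic}, and it is in case (b) of Theorem \ref{main}.
Fix $\kappa\geqslant\aleph_0$. By Lemma \ref{EM}, each type in $C$ is realized in an extremal model of density $\kappa$ which realizes only countably many types in $C$.
These models fall into at least $2^{\aleph_0}$ isomorphism classes.
\end{proof}

For a Bauer theory $T$, the extremal models are the models of a complete CL-theory $T_e$ \cite[Prop.~5.1]{B}.
We use Morley's theorem for full continuous logic \cite{BY,SU}: a complete CL-theory in a countable language which is categorical in one uncountable density is categorical in all of them.

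\begin{theorem}\label{morley}
For a complete theory $T$ in a countable language, the following are equivalent.

(i) $T$ is extremally $\kappa$-categorical for some uncountable $\kappa$.

(ii) $T$ is extremally $\kappa$-categorical for every uncountable $\kappa$.

(iii) There is $z\in Y$ such that $m(Y)=m(\{z\})>0$, the theory $z$ is Bauer, and $z_e$ is uncountably categorical.
\end{theorem}
\begin{proof}
Suppose first that $m(Y)=m(\{z\})=w>0$ for some $z\in Y$. We claim that, for uncountable $\kappa$, the theories $T$ and $z$ have the same number of extremal models of density $\kappa$.
If $w=1$, then $T=z$. Otherwise apply Proposition \ref{product} to the partition $\{z\}$, $Z\setminus\{z\}$.
By Theorem \ref{main}(i), the second theory has a unique extremal model $K$, and $K$ is separable.
So $M\mapsto wM\oplus(1-w)K$ induces a bijection between the isomorphism classes of extremal models of $z$ and of $T$.
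This bijection preserves uncountable densities, which proves the claim.

The claim shows that (iii) implies (ii), and (ii) trivially implies (i). Assume (i) for $\kappa$. By Theorem \ref{main}, $m(Y)>0$.
Suppose that there is a Borel partition $Z_1,Z_2$ with $m(Y\cap Z_i)>0$ for $i=1,2$. Then both theories $T_1,T_2$ of Proposition \ref{product} are in case (b).
Choose extremal models $M_i,N_i\vDash T_i$ of densities $\aleph_0$ and $\kappa$ respectively. Then
$$w_1M_1\oplus w_2N_2\qquad\text{and}\qquad w_1N_1\oplus w_2M_2$$
are extremal models of $T$ of density $\kappa$. They are not isomorphic, since an isomorphism respects the decompositions. This is a contradiction.

So the restriction of $m$ to $Y$ is concentrated at one point $z$. By the claim, $z$ is extremally $\kappa$-categorical.
It is not Poulsen, by Theorem \ref{many}, so it is Bauer by Theorem \ref{BP}. Then $z_e$ is $\kappa$-categorical, and (iii) follows from Morley's theorem for full continuous logic.
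\end{proof}

The lower bound in Theorem \ref{many} is the largest possible for separable models. We do not know the exact number in uncountable densities.
\bigskip

\noindent{\sc Question}: Does every Poulsen theory in a countable language have $2^\kappa$ non-isomorphic extremal models of density $\kappa$, for each uncountable $\kappa$?

\end{document}
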